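\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{constr}[theo]{Construction}
\numberwithin{equation}{section}

\def\id{\mathrm{id}}
\def\dom{\operatorname{dom}}
\def\res{\operatorname{res}}
\def\Loc{\mathbf{Loc}}
\def\Cau{\mathbf{Cau}}
\def\Alg{\mathbf{Alg}}
\def\DD{\mathbf{D}}
\def\AQFT{\mathbf{AQFT}}
\def\FFT{\mathbf{FFT}}
\def\LB{\mathcal{LB}\mathsf{ord}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\FFF{\mathfrak{F}}
\def\C{\mathcal{C}}
\def\sg{\mathrm{s.g.}}
\def\ts{\mathrm{t.s.}}
\def\hto{\nrightarrow}
\def\lto{\dashrightarrow}
\def\sk{\vspace{2mm}}
\newcommand{\lc}[1]{\langle #1\rangle}

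\title{Lorentzian functorial field theories as cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A short proof is given of the comparison theorems of Bunk, MacManus and Schenkel between algebraic quantum field theories and functorial field theories on globally hyperbolic Lorentzian bordisms. A functorial field theory satisfying the time-slice axiom defines an invariant cocycle on the directed set of collars embedded in a spacetime. Fixing one collar in each spacetime turns this cocycle into a spatially global algebraic quantum field theory by an explicit formula. The argument needs no adjunction, fibrancy, localization or colimit.
\end{abstract}

\tableofcontents


\section{\label{sec:intro}Introduction and summary}
Quantum field theory (QFT) has several mathematical axiomatizations, which start from different geometric data. Algebraic QFT (AQFT) \cite{HaagKastler,BFV} attaches algebras of observables to spacetimes and homomorphisms to their embeddings. Functorial field theory (FFT) \cite{Atiyah,Segal} attaches objects to hypersurfaces and morphisms to the bordisms between them. Bordisms with a metric are glued along collars, and Stolz and Teichner \cite{StolzTeichner} keep track of these collars by means of pseudo-categories.
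\sk

A number of results relate the different approaches. Schreiber \cite{Schreiber} obtained AQFTs from extended FFTs, and AQFTs were compared with prefactorization algebras in \cite{BPS,BCGS}. We are concerned with the work of Bunk, MacManus and Schenkel \cite{BMS}, who introduced a pseudo-category $\LB_m$ of $m$-dimensional globally hyperbolic Lorentzian bordisms. They proved that there is a faithful functor $\AQFT_m\to\FFT_m^{\ts}$ to the algebra-valued FFTs on $\LB_m$ that satisfy the time-slice axiom, and that it factors through an equivalence
\begin{equation}
\AQFT_m^{\sg}\,\simeq\,\FFT_m^{\ts}\quad.
\end{equation}
Here the left-hand side consists of the \textit{spatially global} AQFTs, which are defined only on Cauchy morphisms.
\sk

The proof in \cite{BMS} has two stages. The first replaces pseudo-functors by ordinary functors. It constructs a $2$-adjunction between fibrant pseudo-categories and categories, using Shulman's theory of companions \cite{Shulman}, and shows that $\LB_m$ is fibrant. The second recovers the algebra of a spacetime as a colimit over a localization of its poset of Cauchy surfaces. This colimit is shown to exist by a result of Quillen \cite{Quillen}, and it is compared with the given FFT by inverting companions and decomposing a general bordism into five pieces. The sequel \cite{BMS2} proves a different, operadic equivalence theorem that also captures spatially local structure. It uses an operadic version of the same adjunction, and it assumes a cocomplete target and an additivity property. We do not treat that theorem here, and we know of no other proof of the theorems in \cite{BMS}.
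\sk

The goal of this paper is to prove the comparison theorems of \cite{BMS} directly and in their full generality, see Theorems \ref{theo:comparison1} and \ref{theo:comparison2}. Let us explain the idea. A bordism is a spacetime $N$ together with two embedded collars $i\leq j$ in time order, which we call its \textit{legs}. We consider all legs in $N$ at once, with arbitrary sources. They form a directed set, and the values of $\FFF\in\FFT_m^{\ts}$ on ordered pairs of legs extend to isomorphisms $U(j,i)$ for all pairs, satisfying
\begin{equation}\label{eqn:intro}
U(k,j)\,U(j,i)\,=\,U(k,i)\quad,\qquad U(fj,fi)\,=\,U(j,i)
\end{equation}
for every Cauchy morphism $f$. Choosing one leg $e_M$ in each spacetime $M$, we obtain a spatially global AQFT from the formula
\begin{equation}
\AAA(f:M\to N)\,:=\,U(e_N,f e_M)\quad.
\end{equation}
Both its functoriality and the isomorphism between $\FFF$ and the FFT of $\AAA$ follow from \eqref{eqn:intro}. This replaces the second stage. No bordism has to be decomposed, because $\FFF$ assigns to every bordism a value of $U$. The first stage can be omitted, because a $2$-cell in the target pseudo-category is determined by its boundary.
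\sk

The theorems, the definitions and the formula for the FFT of an AQFT are due to \cite{BMS}, and our proof of fullness is their argument written in terms of legs. The common upper bound of two Cauchy surfaces is taken from the proof of \cite[Lemma 3.2]{BPS}. Extending a cocycle from a directed set is the classical argument with fractions \cite{GabrielZisman}. In AQFT it is familiar from Roberts' net cohomology, where directed posets carry only trivial cocycles, see \cite{Ruzzi}. Our contribution is to apply this argument to legs. From \cite{BMS} we take only definitions, including the pseudo-category $\LB_m$ to which the statements refer. Every step of the comparison is proved below.
\sk

The paper is organized as follows. Section \ref{sec:prelim} collects what we need about Cauchy surfaces and pseudo-functors. Section \ref{sec:LBord} describes $\LB_m$ in terms of legs, and Section \ref{sec:comparison} proves the comparison theorems. For completeness, Appendix \ref{app:geometry} checks two geometric facts that are already implicit in the definition of $\LB_m$.


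\section{\label{sec:prelim}Preliminaries}

\subsection{Lorentzian geometry}
Fix $m\geq 1$. By a \textit{spacetime} we mean a non-empty, oriented and time-oriented $m$-dimensional Lorentzian manifold that has a \textit{Cauchy surface}, that is, a subset which every inextensible time-like curve meets exactly once. Whether spacetimes are required to be connected matters only in Corollary \ref{cor:1d}. We write $I^\pm$ and $J^\pm$ for chronological and causal futures and pasts, and we use elementary causality theory as in \cite[Chapter 14]{ONeill}. In particular, for a Cauchy surface $\Sigma$ of $N$ the sets $I_N^\pm(\Sigma)$ are open and
\begin{equation}\label{eqn:split}
N\,=\,I^-_N(\Sigma)\sqcup\Sigma\sqcup I^+_N(\Sigma)\quad,\qquad J^\pm_N(\Sigma)\,=\,\Sigma\cup I^\pm_N(\Sigma)\quad.
\end{equation}
A subset $V\subseteq N$ is \textit{causally convex} if $J_N^+(V)\cap J_N^-(V)\subseteq V$. We call it a \textit{Cauchy region} if it is open, causally convex and contains a Cauchy surface of $N$. The following fact is standard, see e.g.\ \cite[Appendix A]{FewsterVerch}. We include a proof in Appendix \ref{app:geometry}.

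\begin{lem}\label{lem:region}
A subset of a Cauchy region $V\subseteq N$ is a Cauchy surface of $V$ if and only if it is a Cauchy surface of $N$.
\end{lem}

\begin{defi}
The category $\Loc_m$ has spacetimes as objects. Its morphisms are the isometric embeddings that preserve both orientations and have open, causally convex image. A morphism is \textit{Cauchy} if its image is a Cauchy region. By Lemma \ref{lem:region}, Cauchy morphisms map Cauchy surfaces to Cauchy surfaces, so they form a subcategory $\Cau_m\subseteq\Loc_m$ containing all objects.
\end{defi}

A \textit{local Cauchy morphism} $p:M\lto N$ is a Cauchy morphism to $N$ from a Cauchy region $\dom p\subseteq M$. We compose these as partial maps, so that $qp$ has the open and causally convex domain $p^{-1}(\dom q)$. In all composites below this domain contains a Cauchy surface, and then $qp$ is again a local Cauchy morphism by Lemma \ref{lem:region}.
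\sk

For Cauchy surfaces of $N$ we write $\Sigma\leq\Sigma'$ if $\Sigma'\subseteq J^+_N(\Sigma)$. By \eqref{eqn:split}, this is equivalent to $\Sigma\subseteq J^-_N(\Sigma')$. The relation is reflexive, transitive and preserved by Cauchy morphisms.

\begin{lem}\label{lem:directed}
Any two Cauchy surfaces $\Sigma,\Sigma'$ of $N$ have a common upper bound.
\end{lem}
\begin{proof}
Set $T:=\big(\Sigma\cap J^+_N(\Sigma')\big)\cup\big(\Sigma'\cap J^+_N(\Sigma)\big)$. Let $\gamma$ be an inextensible future directed time-like curve, meeting $\Sigma$ at the parameter $t$ and $\Sigma'$ at $t'$. By \eqref{eqn:split}, we have $\gamma(r)\in J^+_N(\Sigma)$ if and only if $r\geq t$, and similarly for $\Sigma'$. So $\gamma$ meets $T$ at $\max(t,t')$ and nowhere else. Hence $T$ is a Cauchy surface, and it lies in $J^+_N(\Sigma)\cap J^+_N(\Sigma')$.
\end{proof}

\subsection{Pseudo-categories}
We use the conventions of \cite[Section 2.2]{BMS}, see also \cite{PseudoCats}. A \textit{pseudo-category} $\C$ has a groupoid $\C_0$ of objects and vertical morphisms, and a groupoid $\C_1$ of horizontal morphisms $b:c_0\hto c_1$ and $2$-cells $\alpha:b\Rightarrow b'$. It comes with source and target functors $s,t:\C_1\to\C_0$, a unit functor $u$ and a horizontal composition functor $\odot$. A $2$-cell $\alpha$ is \textit{globular} if $s\alpha$ and $t\alpha$ are identities, and $\odot$ is associative and unital up to coherent globular $2$-cells.
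\sk

A \textit{pseudo-functor} $F$ consists of functors $F_0$ and $F_1$ that commute with $s$ and $t$, together with natural and coherent globular $2$-cells $F_1(b')\odot F_1(b)\Rightarrow F_1(b'\odot b)$ and $uF_0(c)\Rightarrow F_1u(c)$. A \textit{transformation} $F\Rightarrow G$ consists of natural transformations $\zeta^0:F_0\Rightarrow G_0$ and $\zeta^1:F_1\Rightarrow G_1$ that are compatible with $s$, $t$ and these $2$-cells.
\sk

A category $\DD$ gives a pseudo-category $\iota(\DD)$ with the same objects. Its vertical morphisms are the isomorphisms of $\DD$, its horizontal morphisms are all morphisms of $\DD$, and its $2$-cells are the commutative squares. For this target the definitions simplify.

\begin{lem}\label{lem:unwind}
A pseudo-functor $F:\C\to\iota(\DD)$ is the same as a functor $F:\C_0\to\DD$ together with a morphism $F(b):F(c_0)\to F(c_1)$ for each horizontal morphism $b:c_0\hto c_1$, such that
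\begin{itemize}
\item[(1)] $F(u(c))=\id$ and $F(b'\odot b)=F(b')\,F(b)$, and
\item[(2)] $F(b')\,F(s\alpha)=F(t\alpha)\,F(b)$ for each $2$-cell $\alpha:b\Rightarrow b'$.
\end{itemize}
A transformation $F\Rightarrow G$ is the same as a family of isomorphisms $\zeta_c:F(c)\to G(c)$ that is natural for vertical and for horizontal morphisms.
\end{lem}
\begin{proof}
In $\iota(\DD)$ there is at most one $2$-cell with four given sides, and it exists precisely when the sides commute. So the globular $2$-cells of $F$ exist precisely when (1) holds, the $2$-cells $F_1(\alpha)$ exist precisely when (2) holds, and the components of $\zeta^1$ exist precisely when $\zeta$ is natural for horizontal morphisms. Each remaining axiom equates two $2$-cells with the same sides, so it holds automatically.
\end{proof}


\section{\label{sec:LBord}The globally hyperbolic Lorentzian bordism pseudo-category}
In this section we recall $\LB_m$ from \cite[Section 3]{BMS}. Its objects are the pairs $c=(M,\Sigma)$ of a spacetime and one of its Cauchy surfaces. The rest of its structure can be expressed by a single notion.

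\begin{defi}
A \textit{leg} $i:c\to N$ in a spacetime $N$ consists of an object $c=(M,\Sigma)$ and a local Cauchy morphism $i:M\lto N$ with $\Sigma\subseteq\dom i$. It determines the Cauchy surface $\Sigma_i:=i(\Sigma)$ of $N$. For legs in $N$ with arbitrary sources, we write $i\leq j$ if $\Sigma_i\leq\Sigma_j$. For legs with the same source $c$, we write $i\approx j$ if they agree on a Cauchy region containing $\Sigma$. The leg $c\to M$ given by $\id_M$ is denoted by $1_c$.
\end{defi}

Every Cauchy surface $T$ of $N$ belongs to a leg, namely $1_{(N,T)}$. By Lemma \ref{lem:directed}, the legs in $N$ are therefore \textit{directed}: they exist, and finitely many of them always have a common upper bound.

\paragraph{Vertical morphisms:} A vertical morphism $[g]:c\to c'=(M',\Sigma')$ is a $\approx$-class of legs $g:c\to M'$ with $\Sigma_g=\Sigma'$. These are composed as partial maps.

\paragraph{Horizontal morphisms:} A horizontal morphism, or \textit{bordism}, $(N,i_0,i_1):c_0\hto c_1$ is a spacetime $N$ with legs $i_a:c_a\to N$, for $a=0,1$, such that $i_0\leq i_1$. The unit at $c=(M,\Sigma)$ is $u(c)=(M,1_c,1_c)$.

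\paragraph{$2$-cells:} A $2$-cell $(N,i_0,i_1)\Rightarrow(N',i_0',i_1')$ is represented by a local Cauchy morphism $f:N\lto N'$ whose domain contains $J^+_N(\Sigma_{i_0})\cap J^-_N(\Sigma_{i_1})$ and which satisfies $f(\Sigma_{i_a})=\Sigma_{i_a'}$. Two representatives are identified if they agree on a Cauchy region containing this set. The source $[g_0]$ and target $[g_1]$ of the $2$-cell are determined by
\begin{equation}\label{eqn:boundary}
i_a'\,g_a\,\approx\,f\,i_a\qquad(a=0,1)\quad.
\end{equation}

\paragraph{Horizontal composition:} Given $b=(N,i_0,i_1):c_0\hto c_1$ and $b'=(N',i_1',i_2'):c_1\hto c_2$, set $V:=\dom i_1\cap\dom i_1'$ and glue
\begin{equation}\label{eqn:pushout}
X\,:=\,J^-_N\big(i_1(V)\big)\,\sqcup_V\,J^+_{N'}\big(i_1'(V)\big)\quad.
\end{equation}
This is a spacetime, and its two pieces define local Cauchy morphisms $p:N\lto X$ and $p':N'\lto X$, see Lemma \ref{lem:gluing}. They satisfy $p\,i_1\approx p'\,i_1'$, and the composite bordism is
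\begin{equation}\label{eqn:composite}
b'\odot b\,:=\,(X,\,p\,i_0,\,p'\,i_2')\quad.
\end{equation}

By Lemma \ref{lem:unwind}, we will not need the formulas for the horizontal composition of $2$-cells, the associator or the unitors.


\section{\label{sec:comparison}Comparison theorems between AQFT and FFT}
As in \cite{BMS}, let $\Alg$ be any subcategory, not necessarily full, of the associative unital $\ast$-algebras in an involutive symmetric monoidal category. The algebra structure is needed only to state Einstein causality. Our proofs treat $\Alg$ as an abstract category.

\begin{defi}
An \textit{AQFT} is a functor $\AAA:\Loc_m\to\Alg$ with two properties.
\begin{itemize}
\item[(1)] \textit{Einstein causality:} If no causal curve joins the images of $f_1:M_1\to N$ and $f_2:M_2\to N$, then the multiplication of $\AAA(N)$ and its opposite agree on $\AAA(f_1)\otimes\AAA(f_2)$.
\item[(2)] \textit{Time-slice axiom:} $\AAA(f)$ is invertible for every Cauchy morphism $f$.
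\end{itemize}
A \textit{spatially global AQFT} is a functor $\Cau_m\to\Alg$ that satisfies (2). With natural isomorphisms as morphisms, these form groupoids $\AQFT_m$ and $\AQFT_m^{\sg}$. Restriction to $\Cau_m$ defines a functor $\res:\AQFT_m\to\AQFT_m^{\sg}$.
\end{defi}

\begin{defi}
An \textit{FFT} is a pseudo-functor $\FFF:\LB_m\to\iota(\Alg)$. It satisfies the \textit{time-slice axiom} if $\FFF(b)$ is invertible for every bordism $b$. Such FFTs and their transformations form a groupoid $\FFT_m^{\ts}$.
\end{defi}

We will use the following three identities.

\begin{lem}\label{lem:relations}
Let $\FFF$ be an FFT.
\begin{itemize}
\item[(a)] If $(N,i,j)$ is a bordism, $f:N\to N'$ is a Cauchy morphism, $i'\approx fi$ and $j'\approx fj$, then $\FFF(N',i',j')=\FFF(N,i,j)$.
\item[(b)] If $i\leq j\leq k$ are legs in $N$, then $\FFF(N,j,k)\,\FFF(N,i,j)=\FFF(N,i,k)$.
\item[(c)] If $[g]:c\to c'=(M',\Sigma')$ is a vertical morphism, then $\FFF([g])=\FFF(M',g,1_{c'})$.
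\end{itemize}
\end{lem}
\begin{proof}
(a) By \eqref{eqn:boundary}, $f$ represents a globular $2$-cell. Apply Lemma \ref{lem:unwind} (2).

(b) The image $W$ of $j$ is a Cauchy region, so $J_N^-(W)\cup J_N^+(W)=N$ and $J_N^-(W)\cap J_N^+(W)=W$. The pushout \eqref{eqn:pushout} is thus canonically isomorphic to $N$, and this isomorphism turns the legs of $(N,j,k)\odot(N,i,j)$ into restrictions of $i$ and $k$. Apply (a) and Lemma \ref{lem:unwind} (1).

(c) The map $\id_{M'}$ represents a $2$-cell $(M',g,1_{c'})\Rightarrow u(c')$ with source $[g]$ and identity target. Apply Lemma \ref{lem:unwind}.
\end{proof}

By (c), an FFT is determined by its values on objects and bordisms, and a family $\zeta_c$ that is natural for bordisms is also natural for vertical morphisms. In particular, the next construction gives the same FFT as \cite[Section 4]{BMS}, since the two agree on objects and bordisms.

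\begin{constr}\label{constr:AQFT2FFT}
Let $\AAA\in\AQFT_m^{\sg}$. For a local Cauchy morphism $p:M\lto N$ with domain $V$ and inclusion $\iota_V:V\to M$, define the isomorphism
\begin{equation}
\AAA\lc{p}\,:=\,\AAA(p)\,\AAA(\iota_V)^{-1}\,:\,\AAA(M)\longrightarrow\AAA(N)\quad.
\end{equation}
Restricting $p$ to a smaller Cauchy region $V'$ multiplies both $\AAA(p)$ and $\AAA(\iota_V)$ on the right by $\AAA(V'\subseteq V)$, so it does not change $\AAA\lc{p}$. Moreover,
\begin{equation}\label{eqn:local}
\AAA\lc{qp}\,=\,\AAA\lc{q}\,\AAA\lc{p}\quad.
\end{equation}
Indeed, after restricting $p$ we can write $p=\iota_W\,\bar p$ with $W=\dom q$, and then both sides equal $\AAA(q)\,\AAA(\bar p)\,\AAA(\iota_V)^{-1}$. We set
\begin{equation}\label{eqn:FA}
\FFF_\AAA(M,\Sigma):=\AAA(M)\quad,\qquad
\FFF_\AAA([g]):=\AAA\lc{g}\quad,\qquad
\FFF_\AAA(N,i_0,i_1):=\AAA\lc{i_1}^{-1}\AAA\lc{i_0}\quad.
\end{equation}
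For a natural isomorphism $\zeta:\AAA\Rightarrow\BBB$, we set $(\FFF_\zeta)_{(M,\Sigma)}:=\zeta_M$.
\end{constr}

\begin{theo}\label{theo:comparison1}
Construction \ref{constr:AQFT2FFT} defines a faithful functor $\FFF_{(-)}:\AQFT_m^{\sg}\to\FFT_m^{\ts}$. Its composite with $\res$ is a faithful functor $\AQFT_m\to\FFT_m^{\ts}$.
\end{theo}
\begin{proof}
We check the conditions of Lemma \ref{lem:unwind}. By \eqref{eqn:local}, $\FFF_\AAA$ is a functor on vertical morphisms, and it clearly sends $u(c)$ to the identity. For the composite \eqref{eqn:composite}, the relation $p\,i_1\approx p'\,i_1'$ gives $\AAA\lc{p'}^{-1}\AAA\lc{p}=\AAA\lc{i_1'}\,\AAA\lc{i_1}^{-1}$. Hence
\begin{equation}
\FFF_\AAA(b'\odot b)\,=\,\AAA\lc{i_2'}^{-1}\AAA\lc{p'}^{-1}\AAA\lc{p}\,\AAA\lc{i_0}\,=\,\FFF_\AAA(b')\,\FFF_\AAA(b)\quad.
\end{equation}
For a $2$-cell, \eqref{eqn:boundary} gives $\AAA\lc{i_a'}\,\AAA\lc{g_a}=\AAA\lc{f}\,\AAA\lc{i_a}$. Hence
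\begin{equation}
\FFF_\AAA(N',i_0',i_1')\,\AAA\lc{g_0}\,=\,\AAA\lc{i_1'}^{-1}\AAA\lc{f}\,\AAA\lc{i_0}\,=\,\AAA\lc{g_1}\,\FFF_\AAA(N,i_0,i_1)\quad.
\end{equation}
So $\FFF_\AAA$ is an FFT, and its values on bordisms are invertible. A natural isomorphism $\zeta:\AAA\Rightarrow\BBB$ satisfies $\zeta_N\,\AAA\lc{p}=\BBB\lc{p}\,\zeta_M$ for all $p:M\lto N$, so $\FFF_\zeta$ is a transformation. The assignment $\zeta\mapsto\FFF_\zeta$ is functorial. Both $\FFF_{(-)}$ and $\res$ are faithful because they retain every component $\zeta_M$.
\end{proof}

The key step for the converse is to remove the time ordering of the legs.

\begin{propo}\label{prop:cocycle}
Let $\FFF\in\FFT_m^{\ts}$. There are isomorphisms $U(j,i):\FFF(c)\to\FFF(c')$, one for each pair of legs $i:c\to N$ and $j:c'\to N$ in a common spacetime, such that
\begin{itemize}
\item[(1)] $U(j,i)=\FFF(N,i,j)$ whenever $i\leq j$,
\item[(2)] $U(i,i)=\id$ and $U(k,j)\,U(j,i)=U(k,i)$ for all legs $i,j,k$ in $N$, and
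\item[(3)] $U(j',i')=U(j,i)$ whenever $i'\approx fi$ and $j'\approx fj$ for a Cauchy morphism $f:N\to N'$.
\end{itemize}
\end{propo}
\begin{proof}
Choose a leg $l\geq i,j$ and set
\begin{equation}
U(j,i)\,:=\,\FFF(N,j,l)^{-1}\,\FFF(N,i,l)\quad.
\end{equation}
By Lemma \ref{lem:relations} (b), replacing $l$ by $l'\geq l$ multiplies both $\FFF(N,j,l)$ and $\FFF(N,i,l)$ on the left by $\FFF(N,l,l')$. As the legs are directed, $U(j,i)$ is independent of $l$. Now (1) is Lemma \ref{lem:relations} (b) for $i\leq j\leq l$. For (2), use a single $l\geq i,j,k$ and cancel. For (3), use $l$ in $N$ and $fl$ in $N'$, and apply Lemma \ref{lem:relations} (a).
\end{proof}

\begin{theo}\label{theo:comparison2}
The functor $\FFF_{(-)}:\AQFT_m^{\sg}\to\FFT_m^{\ts}$ is an equivalence of groupoids.
\end{theo}
\begin{proof}
The functor is faithful by Theorem \ref{theo:comparison1}.
\sk

\noindent\underline{\textit{Fullness:}} Let $\zeta:\FFF_\AAA\Rightarrow\FFF_\BBB$ be a transformation. For each leg $i:c\to N$, consider the isomorphism
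\begin{equation}
\BBB\lc{i}\,\zeta_c\,\AAA\lc{i}^{-1}\,:\,\AAA(N)\longrightarrow\BBB(N)\quad.
\end{equation}
By \eqref{eqn:FA}, naturality of $\zeta$ for a bordism $(N,i,j)$ says that $i$ and $j$ give the same isomorphism. By directedness, all legs in $N$ then give the same isomorphism $\eta_N$. For $c=(M,\Sigma)$, the leg $1_c$ shows that $\eta_M=\zeta_c$. For a Cauchy morphism $f:M\to N$, the leg $f1_c$ shows that $\eta_N=\BBB(f)\,\eta_M\,\AAA(f)^{-1}$. So $\eta:\AAA\Rightarrow\BBB$ is a natural isomorphism with $\FFF_\eta=\zeta$.
\sk

\noindent\underline{\textit{Essential surjectivity:}} Let $\FFF\in\FFT_m^{\ts}$, with $U$ as in Proposition \ref{prop:cocycle}. Choose a Cauchy surface $\Sigma_M$ in each spacetime $M$ and put $e_M:=1_{(M,\Sigma_M)}$. For a leg $i:c\to M$ and a Cauchy morphism $f:M\to N$, define
\begin{equation}
\AAA(M):=\FFF(M,\Sigma_M)\quad,\qquad
\theta(i):=U(e_M,i):\FFF(c)\to\AAA(M)\quad,\qquad
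\AAA(f):=\theta(fe_M)\quad.
\end{equation}
Whenever $i'\approx fi$, properties (3) and (2) of $U$ give
\begin{equation}\label{eqn:key}
\AAA(f)\,\theta(i)\,=\,U(e_N,fe_M)\,U(fe_M,i')\,=\,\theta(i')\quad.
\end{equation}
Taking $i=he_L$ for a Cauchy morphism $h:L\to M$ yields $\AAA(f)\,\AAA(h)=\AAA(fh)$. Also $\AAA(\id_M)=\id$, and every $\AAA(f)$ is invertible. Hence $\AAA\in\AQFT_m^{\sg}$.
\sk

We claim that the isomorphisms $\zeta_c:=\theta(1_c):\FFF(c)\to\FFF_\AAA(c)$ form a transformation. Let $i:c\to N$ be a leg with domain $V$, and let $v:c\to V$ be the leg given by $\id_V$. Applying \eqref{eqn:key} to $v$ and the Cauchy morphisms $i$ and $\iota_V$ gives $\AAA(i)\,\theta(v)=\theta(i)$ and $\AAA(\iota_V)\,\theta(v)=\zeta_c$. Therefore
\begin{equation}
\AAA\lc{i}\,\zeta_c\,=\,\theta(i)\quad.
\end{equation}
For any bordism $(N,i_0,i_1):c_0\hto c_1$, this identity and properties (2) and (1) of $U$ give
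\begin{equation}
\zeta_{c_1}^{-1}\,\FFF_\AAA(N,i_0,i_1)\,\zeta_{c_0}\,=\,\theta(i_1)^{-1}\,\theta(i_0)\,=\,U(i_1,i_0)\,=\,\FFF(N,i_0,i_1)\quad.
\end{equation}
So $\zeta$ is natural for bordisms, and by Lemma \ref{lem:relations} (c) also for vertical morphisms. By Lemma \ref{lem:unwind}, it is an isomorphism $\FFF\cong\FFF_\AAA$ in $\FFT_m^{\ts}$.
\end{proof}

For the one-dimensional case we take spacetimes to be connected, as is implicit in the identity $\Cau_1=\Loc_1$ used in \cite{BMS}.

\begin{cor}\label{cor:1d}
The functor $\AQFT_1\to\FFT_1^{\ts}$ is an equivalence of groupoids.
\end{cor}
\begin{proof}
A connected one-dimensional spacetime is a time-like interval, and each of its points is a Cauchy surface. So all morphisms are Cauchy and Einstein causality is vacuous. Hence $\res$ is the identity, and Theorem \ref{theo:comparison2} applies.
\end{proof}


\appendix

\section{\label{app:geometry}Cauchy regions and gluing}
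This appendix verifies the two geometric facts behind the definitions in Section \ref{sec:LBord}. A gluing result for a more general class of Lorentzian bordisms can be found in \cite{BMS2}.

\begin{proof}[Proof of Lemma \ref{lem:region}]
An inextensible time-like curve of $N$ meets $V$. By causal convexity it does so in an interval, and this piece is inextensible in $V$. Hence every Cauchy surface of $V$ is one of $N$.

Conversely, let $\Sigma\subseteq V$ be a Cauchy surface of $N$ and let $\gamma$ be an inextensible future directed time-like curve of $V$. By \eqref{eqn:split}, it meets $\Sigma$ at most once. Suppose that it misses $\Sigma$. Up to time reversal, it then lies in $I^-_N(\Sigma)$. It has a future endpoint $x$ in $N$, since otherwise a final segment could be prolonged into the past to an inextensible time-like curve of $N$ missing $\Sigma$. For any point $y$ on $\gamma$, the sets $J^+_N(y)$ and $J^-_N(\Sigma)$ are closed, so $x\in J^+_N(y)\cap J^-_N(\Sigma)\subseteq V$. This contradicts inextensibility in $V$.
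\end{proof}

\begin{lem}\label{lem:gluing}
The space $X$ in \eqref{eqn:pushout} is a spacetime, and its two pieces are Cauchy regions of $X$.
\end{lem}
\begin{proof}
Identify $V$ with its images, and let $\Sigma\subseteq V$ be the Cauchy surface of $c_1$. The pieces $P=J^-_N(V)$ and $Q=J^+_{N'}(V)$ are Cauchy regions of $N$ and $N'$ containing $\Sigma$. Put $X^-:=I^-_N(\Sigma)$ and $X^+:=I^+_{N'}(\Sigma)$. Causal convexity of $V$ gives $P\setminus V\subseteq X^-$, $Q\setminus V\subseteq X^+$ and $X^\pm\cap V=I^\pm_V(\Sigma)$. Hence $X=X^-\sqcup\Sigma\sqcup X^+$ with $X^\pm$ open. Two points that do not lie in a common piece are separated by $X^-$ and $X^+$, so $X$ is Hausdorff. The metrics and orientations glue.

Consider a future directed causal curve starting in $X\setminus P=Q\setminus V$. It cannot leave $X^+$: up to and including a first exit time it would lie in $X\setminus X^-\subseteq Q$, and in $N'$ such a curve cannot leave $I^+_{N'}(\Sigma)$. So it stays in $Q$, where it cannot enter $V$ by causal convexity. It therefore never enters $P$, which shows that $P$ is causally convex in $X$. The same holds for $Q$ by time reversal. Finally, an inextensible time-like curve of $X$ meets one of the two pieces, and it does so in an interval that is inextensible in this piece. By Lemma \ref{lem:region}, it meets $\Sigma$ exactly once.
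\end{proof}


\end{document}
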